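\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[lm]{Definition}
\newtheorem{cons}[lm]{Construction}

\newcommand{\GG}{\mathcal G_{g,d}}
\newcommand{\RG}{\mathcal R_{g,d}}
\newcommand{\MT}{\mathcal M_g^{\mathrm{trop}}}
\newcommand{\XX}{\mathcal X}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}

\title[Tropical morphisms to trees in every degree]{Tropical morphisms to trees in every degree: connectedness, realizability and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

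\begin{document}

\begin{abstract}
Vargas proved that for $g=2d-2$ the space of full-rank tropical morphisms of degree $d$ from genus-$g$ metric graphs to trees is connected through codimension~1 and covers $\MT$ with Catalan degree. We treat all degrees $2\le d\le g/2+1$. The space is always connected through codimension~1, and it maps onto the locus of tree gonality at most $d$. Its realizable part is also connected through codimension~1, and maps onto the tropicalization of the $d$-gonal locus. The two spaces agree, and the two loci agree, if and only if $d\le 3$ or $g<2d$. In particular, the least genus of a metric graph whose tree gonality is attained by no algebraic lift is~8. For $g=2d-2$ we show that the determinantal multiplicity of a morphism is the number of algebraic pencils tropicalizing to it. This answers the questions on tropicalization raised by Vargas.
\end{abstract}

\maketitle

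\section*{Introduction}

Our subject is the locus of metric graphs of bounded \emph{tree gonality}, and how closely it follows its classical model. Fix integers $g$ and $d$ with $2\le d\le g/2+1$. The curves of genus $g$ and gonality at most $d$ form an irreducible subvariety of $\mathcal M_g$ of dimension $2g+2d-5$, and the Hurwitz space of simply branched degree-$d$ covers of $\PP^1$ maps to it dominantly with finite general fibre \cite{AC}. When $g=2d-2$ this subvariety is all of $\mathcal M_g$, and the general curve carries $C_{g/2}=\frac1{g/2+1}\binom g{g/2}$ pencils of degree $d$; see \cite{EH}.

The tree gonality of a metric graph is the least degree of a tropical morphism from one of its tropical modifications to a metric tree. Building on joint work with Draisma \cite{DV}, Vargas \cite{Var} glued the cones of full-rank morphisms of degree $d$ into a space, which we denote by $\GG$. It has pure dimension $2g+2d-5$, and a projection $\Pi\colon\GG\to\MT$ with finite fibres. As in \cite{Var}, the graphs in $\MT$ carry no vertex weights. Theorem~1 of \cite{Var} concerns the case $g=2d-2$. It says that $\Pi$ is surjective, that its degree is $C_{g/2}$ for a determinantal multiplicity $\mult\varphi$, and that $\GG$ is connected through codimension~1. Vargas leaves open whether $\GG$ tropicalizes the Hurwitz space, whether its image tropicalizes the $d$-gonal locus, and whether $\mult\varphi$ is the algebraic multiplicity.

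The tropicalized Hurwitz space \cite{CMR} has cones that are not of full rank, and these are left out of $\GG$ by design. So the first two questions ask whether all cones of $\GG$ come from algebraic covers, and whether any graph is lost with the omitted cones. Let $\RG\subseteq\GG$ be the union of the closed maximal cones that consist of tropicalizations of algebraic covers. Curves are taken over a complete, algebraically closed field $K$ with value group $\RR$ that contains its residue field $\CC$. Our main result is:

\begin{mainthm}\label{thm-main}
Let $2\le d\le g/2+1$.
\begin{enumerate}
\item[(a)] $\Pi(\GG)$ is the locus of metric graphs of tree gonality at most $d$, and $\Pi(\RG)$ is the locus of skeleta of Mumford curves of gonality at most $d$.
\item[(b)] Both $\GG$ and $\RG$ are connected through codimension~$1$.
\end{enumerate}
In particular, both loci have pure dimension $2g+2d-5$ and are connected through codimension~$1$.
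\end{mainthm}

We then determine exactly when the combinatorial and the algebraic objects coincide.

\begin{mainthm}\label{thm-threshold}
For $2\le d\le g/2+1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\RG=\GG$;
\item[(ii)] every genus-$g$ metric graph of tree gonality at most $d$ is the skeleton of a Mumford curve of gonality at most $d$;
\item[(iii)] $d\le3$ or $g<2d$.
\end{enumerate}
When they fail, the graphs violating \textup{(ii)} form a set of the full dimension $2g+2d-5$.
\end{mainthm}

\begin{maincor}\label{cor-eight}
For $2\le g\le7$, the tree gonality of every $\Gamma\in\MT$ equals the least gonality of a Mumford curve with skeleton $\Gamma$. This is false for every $g\ge8$.
\end{maincor}

Finally, the Catalan count of \cite{Var} agrees with the classical one term by term.

\begin{mainthm}\label{thm-mult}
Let $g=2d-2$. For all $\Gamma$ in a dense open subset of $\MT$ and every Mumford curve $X$ with skeleton $\Gamma$, each degree-$d$ pencil on $X$ is base-point free, is simply branched, and tropicalizes to a point of $\Pi^{-1}(\Gamma)$. A point of type $\varphi$ is the tropicalization of exactly $\mult\varphi$ pencils.
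\end{mainthm}

\subsection*{Proof idea}
For $g>2d-2$ the image of $\Pi$ has positive codimension, so one cannot lift a path to a chosen graph as in \cite{Var}. We move one feature of the morphism at a time instead.
\begin{enumerate}
\item \textbf{A dichotomy at walls.} At a wall, either a balancing condition holds, or a vertex of high valency can be split. The second alternative lets us handle morphisms with no algebraic lift.
\item \textbf{Moving a ramification point.} If a fixed graph carries a family of morphisms, balancing forces some ramification point to sweep the whole graph. When it reaches a suitable point, the graph can be deformed in a new direction. This gives Theorem~\ref{thm-main}(a).
\item \textbf{Moving a handle.} Above each leaf of the target lies a folded edge. Either this edge can be removed without losing full rank, or its ends can be slid anywhere. A count of branch points shows that sliding cannot go on forever, and Theorem~\ref{thm-main}(b) follows by induction on $g$.
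\item \textbf{Counting locally.} For Theorem~\ref{thm-threshold} we build graphs whose loops and double edges use up all branch points, which forces an impossible ramification profile. Theorem~\ref{thm-mult} is a count of solutions of monomial equations.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec-prop} fixes notation and recalls admissible covers. Section~\ref{sec-walls} studies walls. Sections~\ref{sec-image} and~\ref{sec-conn} prove the two parts of Theorem~\ref{thm-main}. Section~\ref{sec-cons} proves Theorem~\ref{thm-threshold} and Corollary~\ref{cor-eight}, and Section~\ref{sec-mult} proves Theorem~\ref{thm-mult}.

\subsection*{Related work}
Cools and Draisma \cite{CD} computed the dimension of the locus of tree gonality at most $d$, and proposed working out its relation to the classical locus. For $d=2$ see Chan \cite{Cha} and \cite{ABBR}. For $d=3$, Melo and Zheng \cite{MZ} proved that the locus of 3-edge-connected trigonal tropical curves is pure-dimensional and connected through codimension~1. The case $g=2d-2$ of Theorem~\ref{thm-main}(b) is due to Vargas, and we use it to start our induction.

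That local Hurwitz numbers govern lifting was shown by Caporaso \cite{Cap} and by Amini, Baker, Brugall\'e and Rabinoff. The latter used the profiles $(2,2),(2,2),(3,1)$ to construct a graph of genus 27 and gonality 4 with no 4-gonal lift, whatever its edge lengths \cite[Theorem~5.4]{ABBR}. Our examples rest on the same obstruction, and use the edge lengths to reach the optimal genus.

Robayo \cite{Rob} proved that realizable covers, with the weights of Cavalieri, Markwig and Ranganathan \cite{CMR}, define tropical cycles. He extended the Catalan count to marked curves and related his results to those of Draisma and Vargas. For realizable walls, the cross-ratio part of Proposition~\ref{prop-balance} is a local form of such balancing. The proof of Theorem~\ref{thm-mult} adapts the local degree computation of \cite{CMR} from the branch map to the source map.

\section{Properties of tropical morphisms}\label{sec-prop}

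Throughout, $b=2g+2d-2$ and $n=b-3$, so that $n\le 3g-3$. Standard basis vectors are written $\ee_t$, $\ee_h$.

\subsection{Types}\label{sub-types}
We use the language of \cite{DV,Var}. A \emph{DT-morphism} is a map $\varphi\colon G\to T$ from a connected graph to a tree that contracts no edge, with a positive integer $m(e)$ for each edge (its \emph{index}) and $m(A)$ for each vertex (its \emph{degree}). The indices of the edges at $A$ above any given edge at $\varphi(A)$ must sum to $m(A)$, and
\[ r(A)=2m(A)-2-\sum_{e\ni A}(m(e)-1)\]
must be non-negative. If $G$ has genus $g$ and $\varphi$ has degree $d$, then $\sum_A r(A)=b$. We put $\ch v=\sum_{\varphi(A)=v}r(A)$.

The \emph{core} of $G$ is what remains after repeatedly deleting monovalent vertices; everything else is \emph{dangling}. Suppressing the divalent vertices of the core gives a graph $H(\varphi)$. Lengths $\ell$ on $E(T)$ give an edge $e$ the length $\ell(\varphi(e))/m(e)$. This defines the \emph{edge-length map} $A_\varphi\colon\RR^{E(T)}\to\RR^{E(H(\varphi))}$ and the \emph{metric core} $(H(\varphi),A_\varphi\ell)$. We say that $\varphi$ has \emph{full rank} if $A_\varphi$ is injective.

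We record ramification by legs. For each vertex $A$ attach $r(A)$ legs to $T$ at $\varphi(A)$. Above each of them attach one leg of index 2 at $A$, called a \emph{ramification leg}, and as many legs of index~1 at the vertices of the fibre as harmonicity requires. The edges and legs at $\varphi(A)$ are the \emph{directions} at $A$, and the edges and legs at $A$ are its \emph{flags}. The indices of the flags in one direction form a partition of $m(A)$, the \emph{profile} in that direction. Now
\begin{equation}\label{eq-RH}
\sum_{e\text{ flag at }A}(m(e)-1)=2m(A)-2 .
\end{equation}
A profile is \emph{trivial} if all its parts are 1, and a \emph{hook} if at most one part exceeds 1.

A \emph{type} is a DT-morphism of genus $g$ and degree $d$ in which every vertex of $T$ has at least three directions. A leaf with $\ch v\le1$ can be deleted, along with its edge and their preimages, and a divalent vertex with $\ch v=0$ can be suppressed. Gluing a copy of $T$ to $G$ at one vertex raises the degree by one. These operations keep the metric core. Hence a graph has tree gonality at most $d$ if and only if it is a metric core of a type.

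A \emph{top type} has exactly three directions everywhere, that is, $|E(T)|=n$. These are the change-minimal morphisms of \cite{Var}. A \emph{wall} is a type with $|E(T)|=n-1$; it has one vertex $w_0$ with four directions. A type obtained from $\psi$ by contracting edges of $T$ and their preimages, without loss of genus, is a \emph{limit} of $\psi$, and $\psi$ is a \emph{resolution} of it. The space $\GG$ is glued from the cones of the full-rank top types along their limits. It is \emph{connected through codimension~$1$} if any two of these types are joined by a chain in which consecutive members have a common wall.

Resolutions are built vertex by vertex. Suppose that a vertex $w$ of $T$ is refined to a tree $S$. A \emph{resolution of a vertex} $A$ above $w$ is a tree with a harmonic map to $S$, whose vertices share out the flags of $A$ and satisfy \eqref{eq-RH}. We say that a resolution $\psi$ of a wall $\varphi_0$ \emph{splits} if $H(\psi)$ has more edges than $H(\varphi_0)$. The row of a new edge is supported on the new column, so a resolution that splits a full-rank wall has full rank.

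\subsection{Realizability}\label{sub-real}
A vertex $A$ is \emph{realizable} if some rational function of degree $m(A)$ has the profiles of $A$ over distinct points. By \eqref{eq-RH} it has no other branching. A type is realizable if all its vertices are. We use the following standard facts on admissible covers \cite{HM,Moc}; see also \cite[Sections~3--4]{CMR}.

\begin{enumerate}
\item[(A1)] Spaces of admissible covers are proper, they are finite over the moduli of their targets with every component dominant, and covers of smooth curves are dense in them. Hence a realizable vertex has a resolution by realizable vertices over every refinement, and a vertex that has such a resolution is realizable.
\item[(A2)] A non-constant map $f\colon X\to\PP^1$ of degree at most $d$ is a component of an admissible cover of degree $d$, with $b$ simple branch points, whose source has stable model $X$. Its target is smooth only if $f$ is simply branched of degree $d$.
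\item[(A3)] An admissible cover with dual graphs $\varphi\colon G\to T$ has deformation ring
\[\CC[[x_e,s_t,z_i]]\big/\big(x_e^{m(e)}-s_{\varphi(e)}\big).\]
Here $x_e$ and $s_t$ smooth the nodes, and the $z_i$ deform the pointed components of the target. A node $h$ of the stabilized source is smoothed by a unit times $\prod_{e\in h}x_e$.
\end{enumerate}

Let $X$ be a Mumford curve over $K$, and extend the cover in (A2) over the valuation ring $\mathcal O_K$. The dual graphs of the special fibre form a realizable type $\varphi$. With $\ell(t)$ the valuation of $s_t$, the pair $(\varphi,\ell)$ is the \emph{tropicalization} of the cover, and its metric core is the skeleton of $X$. Infinite lengths occur only for a singular target, and only on zero columns of $A_\varphi$, where they can be replaced by finite ones. Conversely, by (A3) every realizable type with any positive lengths arises from a cover of smooth curves.

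Thus $\RG$ is the union of the closed cones of the realizable full-rank top types, and the skeleta of Mumford curves of gonality at most $d$ are the metric cores of the realizable types.

\subsection{Dangling trees}
Every leg of $G$ \emph{retracts} to a well-defined nearest point of the core.

\begin{lm}[dangling ramification]\label{lm-dangling}
Let $e$ be a dangling edge, $Y$ the tree beyond it, and $\rho$ the number of ramification legs on $Y$. For a vertex $B$ of $Y$ let $e_B$ be its edge towards the core. Then
\[\rho-(m(e)-1)=2\sum_{B\in Y}\big(m(B)-m(e_B)\big)\ge0 .\]
In particular, if $\rho=0$, then $m=1$ on $e$ and on all of $Y$.
\end{lm}

\begin{proof}
Sum \eqref{eq-RH} over the vertices of $Y$. For the last claim apply the formula to $e$ and to every edge of $Y$.
\end{proof}

Suppose that we are given a core mapping to $T$, with indices and degrees, such that the indices at each vertex $A$ sum to at most $m(A)$ in each direction. Its \emph{completion} makes up the differences by attaching copies of branches of $T$ with index~1.

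\begin{lm}[normal form]\label{lm-normal}
Every type can be replaced by one with the same core, mapping to its image with the same indices, in which $m=1$ on all dangling vertices and edges and $r(A)$ is the number $\rho(A)$ of original ramification legs retracting to $A$. This preserves realizability.
\end{lm}

\begin{proof}
Define $m'(A)$ by $2m'(A)-2=\rho(A)+\sum(m(e)-1)$, the sum over core edges at $A$. By Lemma~\ref{lm-dangling} this is an integer and at least $m(A)$. Take the completion, and reduce it to a type as in Subsection~\ref{sub-types}. Its total ramification is $b$, so its degree is $d$.

If $A$ is realizable, take the monodromy of a realization. Write each cycle that belongs to a dangling edge $e$ as a product of $m(e)-1$ transpositions, and join each of the $m'(A)-m(A)$ new sheets by a repeated transposition. This realizes the new vertex.
\end{proof}

\subsection{Full-rank types}
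A \emph{fold} is a core vertex of degree 2 above a leaf of $T$, with two edges of index~1. It has $r=2$. A \emph{lollipop} is a loop of $H(\varphi)$ together with its vertex, when that vertex is trivalent; the third edge is its \emph{stick}. The next lemma is essentially contained in \cite{DV,Var}. We include a proof valid in every degree.

\begin{lm}[local structure]\label{lm-full}
Let $\varphi$ be a full-rank top type.
\begin{enumerate}
\item[(a)] All dangling vertices and edges have $m=1$. There is one fold above each leaf.
\item[(b)] A core vertex whose core edges all have the same direction is a fold.
\item[(c)] An edge $h$ of $H(\varphi)$ has at most one interior vertex with $r>0$. If it is a fold, then $h$ has index~$1$ throughout and $\varphi$ is injective on both halves of $h$. Otherwise $\varphi$ is injective on $h$, and the index is constant except for a change by~$1$ at such a vertex.
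\item[(d)] A trivalent vertex $A$ of $H(\varphi)$ with indices $k_1,k_2,k_3$ has $r(A)=2m(A)+1-k_1-k_2-k_3$. If the first two edges have the same direction, then $r(A)\ge1$, with equality only if $k_3=k_1+k_2$.
\item[(e)] The values of $r$ on a lollipop sum to at least~$3$. If they sum to~$3$, its stick starts with index~$2$.
\end{enumerate}
\end{lm}

\begin{proof}
Above a leaf we have $r(A)=\val A+m(A)-2\le2$. So a vertex there is monovalent unless $\val A=m(A)=r(A)=2$. The column of the leaf edge is non-zero, so there is a fold. Above a divalent vertex $r(A)=\val A-2$, and the vertices with $r=0$ contribute equally to the two adjacent columns. These columns differ, so the vertex with $r=1$ lies in the core. Now (a) follows from Lemma~\ref{lm-dangling}.

If all $\nu\ge2$ core edges at $A$ have one direction, then $m(A)\ge\nu$ and $2\ge r(A)\ge m(A)-2+\nu$. This gives (b).

At an interior vertex of $h$ with core edges $e,e'$ we have $r(A)=2m(A)-m(e)-m(e')$. Suppose $r(A)>0$. Either $\varphi(A)$ is a leaf with edge $t$ and $A_\varphi\ee_t\in\RR\ee_h$, or it is divalent with edges $t,t'$ and $A_\varphi(\ee_t-\ee_{t'})\in\RR\ee_h$. Two such vertices would give two independent vectors mapped into $\RR\ee_h$. A locally injective path in a tree is injective, so (c) follows from (b).

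Part (d) follows from (a), as $k_1+k_2\le m(A)$ and $k_3\le m(A)$. By (c) a loop contains a fold and its two halves map onto the same path. So (d) gives (e).
\end{proof}

\section{Resolving a wall}\label{sec-walls}

In this section $A$ is a vertex of degree $m$, and $a_i$ is the sum of $m(e)-1$ over its flags in direction $i$. Thus $\sum a_i=2m-2$.

\subsection{Combinatorial resolutions}
The next two lemmas are variants of standard constructions for the Hurwitz existence problem; compare \cite{EKS,LO}.

\begin{lm}[merging two directions]\label{lm-merge}
Let $A$ have at least four directions, and let $a_i+a_j\le m-1$. Then $A$ has a resolution in which the flags of directions $i$ and $j$ lie on realizable vertices $Y$, each joined by one edge to a vertex $C$ that carries all other flags. We can require one $Y$ to carry
\begin{enumerate}
\item[(1)] a given flag of direction $i$ and a given flag of direction $j$; or
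\item[(2)] two given flags of direction $i$, provided that $a_j>0$.
\end{enumerate}
\end{lm}

\begin{proof}
Consider bipartite multigraphs whose black and white vertices are the flags of directions $i$ and $j$, with valencies equal to the indices. They have $m$ edges and $2m-a_i-a_j\ge m+1$ vertices. To \emph{switch} two edges is to exchange their white ends. A graph with a cycle is disconnected, by the count of vertices, and switching an edge of the cycle with an edge of another component joins the two components. So some such graph is a forest.

A component with $k$ edges gives a vertex $Y$ of degree $k$, which we join to $C$ by an edge of index $k$. Equation \eqref{eq-RH} holds at $Y$ and at $C$. The vertex $Y$ is realized by the polynomial whose dessin is a plane embedding of the component.

Switching edges in different components keeps a forest, and can make a given black and a given white vertex adjacent. This proves (1). For (2), first put a white vertex $z$ of valency at least 2 in the component of the first flag. If the second flag lies elsewhere, switch one of its edges with an edge at $z$ that does not lead to the first flag.
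\end{proof}

\begin{lm}\label{lm-hooks}
\begin{enumerate}
\item[(a)] Every vertex has a resolution over every refinement.
\item[(b)] A vertex at which at most one profile is not a hook is realizable.
\item[(c)] A non-realizable vertex of a top type has degree at least~$4$, and at least five edges of index greater than~$1$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) It suffices to insert one edge. On one side of it $\sum a_i\le m-1$. Merge the directions on that side two at a time, and contract all new edges of $T$ except the last.

(b) If more than three profiles are non-trivial, merge the two with the smallest positive $a_i$. When both are hooks, put their large parts on the same $Y$, so that the merged profile is a hook. By (A1) and induction we reduce to three profiles $(p,1^{m-p})$, $(q,1^{m-q})$ and $(\lambda_1,\dots,\lambda_c)$. Here $c=p+q-m$ by \eqref{eq-RH}. On the sphere, join a black and a white vertex by $c$ parallel edges. Add $p-c$ pendant edges at the black vertex and $q-c$ at the white one, so that the $i$-th face receives $\lambda_i-1$ of them. This dessin has the required profiles.

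(c) By (b), two of the profiles have at least two parts greater than 1. These have $a_i\le m-2$, so the third has $a_i\ge2$. None of the three directions is a leg, since a leg has $a_i\le1$.
\end{proof}

If $r(A)\ge1$ and $e,e'$ are edges at $A$ in the same direction, we can \emph{zip} them. That is, we glue short initial segments of $e$ and $e'$ into one edge of index $m(e)+m(e')$. This moves one ramification leg from $A$ to the new vertex.

\begin{lm}[splitting]\label{lm-split}
Let $A$ have exactly four directions, all with non-trivial profile. Let $N$ be a set of at least five edges at $A$ that contains all edges of index greater than~$1$, with at most one exception. Then some resolution of $A$ has an edge with at least two elements of $N$ on each side.
\end{lm}

\begin{proof}
Choose $e,e'\in N$ with the same direction $i$. If some direction is a leg, then $r(A)\ge1$ and we zip $e$ and $e'$. Otherwise at most one direction contains no element of $N$. Name the other directions $j,k,l$ so that there are $e_k,e_l\in N$ in directions $k$ and $l$. If $a_k+a_l\le m-1$, apply Lemma~\ref{lm-merge}(1) to $e_k,e_l$. If not, then $a_i+a_j\le m-1$, and we apply Lemma~\ref{lm-merge}(2) to $e,e'$.
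\end{proof}

\subsection{The balancing condition}
Let $A$ lie above the vertex $w_0$ of a wall. There are three refinements of $w_0$, which we number $j=1,2,3$. Give each edge $\epsilon$ of a resolution $R$ of $A$ the length $1/m(\epsilon)$, and let $\delta_R(e,e')$ be the distance between the vertices carrying the flags $e$ and $e'$. Put $\mu(k)=\frac23(k-\frac1k)$, so that $\mu(1)=0$ and $\mu(2)=1$.

Call $A$ \emph{inert} if one of its profiles, say the fourth, is trivial. Its resolutions over the refinement that pairs direction 4 with direction $j$ are then easy to list. By \eqref{eq-RH}, each flag $e$ of direction $j$ lies on a vertex of its own, realized by $z^{m(e)}$. This vertex carries $m(e)$ flags of direction 4, and an edge of index $m(e)$ joins it to a \emph{central} vertex, which has the first three profiles of $A$.

\begin{lm}\label{lm-local}
Let $A$ be realizable or inert. There are probability measures on its resolutions over the three refinements, with expectations $\mathbb E_j$, such that for all flags $e\ne e'$
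\begin{align}
\sum_j\mathbb E_j\,\delta_R(e,e')&=\frac1{m(e)}+\frac1{m(e')},\label{eq-B1}\\
\sum_j\mathbb E_j\sum_{\epsilon\in E(R)}\mu(m(\epsilon))&=\sum_{e\text{ flag at }A}\mu(m(e)).\label{eq-B2}
\end{align}
Their support consists of all resolutions if $A$ is inert, and of all resolutions by realizable vertices otherwise.
\end{lm}

\begin{proof}
Let $A$ be inert, and distribute the flags of direction 4 uniformly at random. Then \eqref{eq-B2} is clear, and so is \eqref{eq-B1} when neither flag has direction 4. There are $m+2$ flags in the first three directions. So for a flag of direction 4 the three expected distances to the central vertex add up to $(m+2)/m$. We must correct for the event that $e$ and $e'$ lie on the same non-central vertex. If only $e'$ has direction 4, the left side of \eqref{eq-B1} is
\[\frac1{m(e)}+\frac{m+2}m-\frac{m(e)}m\cdot\frac2{m(e)}=\frac1{m(e)}+1 .\]
If both have direction 4, it is
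\[2\,\frac{m+2}m-\sum_{f}\frac{m(f)(m(f)-1)}{m(m-1)}\cdot\frac2{m(f)}=2\,\frac{m+2}m-\frac4m=2,\]
where $f$ runs over the flags of the first three directions.

Now let $A$ be realizable and not inert. Let $\mathcal B$ be the normalized curve of admissible covers with the four profiles of $A$, with all $2m+2$ preimages labelled by the flags. It has some degree $\Delta>0$ over $\overline M_{0,4}$, and it maps to $\overline M_{0,2m+2}$. A point $\beta$ over the $j$-th boundary point of $\overline M_{0,4}$ gives a resolution by realizable vertices, and all of these occur by (A1). Give it probability $k_\beta/\Delta$, where $k_\beta$ is its ramification index. By (A3), the smoothing parameter of a node $\epsilon$ vanishes to order $k_\beta/m(\epsilon)$ at $\beta$.

The $m(e)$-th power of the cotangent line at $e$ is the pullback of a cotangent line of the target (cf.\ \cite{Ion}). So $\deg\psi_e=\Delta/m(e)$ on $\mathcal B$. The log canonical bundle of the source is pulled back from the target, so $\deg\kappa_1=m\Delta$. In genus 0, the class $\psi_e+\psi_{e'}$ is the sum of the boundary divisors separating $e$ from $e'$, and $\sum_e\psi_e-\kappa_1$ is the total boundary; see \cite{ACG}. The first relation gives \eqref{eq-B1}. The second gives
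\[\sum_j\mathbb E_j\sum_\epsilon\frac1{m(\epsilon)}=\sum_e\frac1{m(e)}-m .\]
Subtract this from $\sum_j\mathbb E_j\sum_\epsilon m(\epsilon)=3m=\sum_em(e)-m$ to obtain \eqref{eq-B2}.
\end{proof}

We now describe the linear functions to which this applies. An \emph{end} of a tree is a leg or a topological end. For distinct ends, the \emph{cross-ratio} $[\alpha\beta:\gamma\eta]$ is the signed length of the intersection of the oriented lines from $\alpha$ to $\beta$ and from $\gamma$ to $\eta$. We use cross-ratios in $T$ and in the universal cover of $G$. Resolving a wall does not change the ends, so a cross-ratio is a linear function on the cone of every resolution.

Suppose that an edge or leg $t$ of $T$ divides the legs into sets of sizes $j$ and $b-j$. Put
\[\theta(t)=\sum_{\varphi(e)=t}\mu(m(e))-\frac{j(b-j)}{b-1},\qquad \Theta(\ell)=\sum_{t\in E(T)}\theta(t)\ell(t).\]
Note that $\theta=0$ on legs. The function $\Theta$ is modelled on the formula of Kokotov, Korotkin and Zograf for the Hodge class on Hurwitz space \cite{KKZ}.

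\begin{de}
A wall of a top type $\varphi$ is \emph{tame} for $\varphi$ if every vertex above $w_0$ is inert or is resolved in $\varphi$ by realizable vertices.
\end{de}

\begin{prop}[balancing condition]\label{prop-balance}
Let $\varphi_0$ be a tame wall of $\varphi$. There is a finite family of top types $\psi$ resolving $\varphi_0$, which contains $\varphi$, and there are numbers $c_\psi>0$ such that
\begin{equation}\label{eq-balance}
\sum_\psi c_\psi\,\xi(\ee_\psi)=\xi(\mathbf 1)
\end{equation}
for every cross-ratio $\xi$ and for $\xi=\Theta$. Here $\ee_\psi$ is the basis vector of the new edge of $\psi$, and $\mathbf 1$ is the sum of the basis vectors of the edges at $w_0$. Each $\psi$ resolves the realizable vertices by realizable ones. If no $\psi$ splits, then \eqref{eq-balance} also holds for the lengths of the edges of $H(\varphi_0)$.
\end{prop}

\begin{proof}
For each of the three refinements, resolve the vertices above $w_0$ independently according to Lemma~\ref{lm-local}, and let $c_\psi$ be the probability of $\psi$.

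A cross-ratio is half an alternating sum of four distances between points far out on the four ends. Give each flag $e$ at a vertex above $w_0$ the length $1/m(e)$, and everything else the length 0. By \eqref{eq-B1}, the $c_\psi$-weighted sum of the lengths of a path for the vectors $\ee_\psi$ is its length in this metric. This is the metric given by $\mathbf 1$, apart from lengths on legs, which do not affect cross-ratios. The case of $T$ is the case of degree one.

Let $j_1,\dots,j_4$ count the legs in the four directions at $w_0$. The sum of $j(b-j)$ over the three possible new edges is $2\sum_{i<k}j_ij_k=\sum_ij_i(b-j_i)$. Together with \eqref{eq-B2}, this gives \eqref{eq-balance} for $\Theta$.

Finally, lift an edge $h$ of $H(\varphi_0)$ to the universal cover, and extend it at each endpoint by two rays in the core that start along different edges. If no $\psi$ splits, the length of $h$ is a cross-ratio of these four ends.
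\end{proof}

We call this family the \emph{balanced family} of the wall.

\section{The image of the projection}\label{sec-image}

We prove Theorem~\ref{thm-main}(a). The argument is a tropical form of the classical observation that a conormal vector to the $d$-gonal locus is a quadratic differential vanishing at all ramification points; compare \cite{AC}.

\subsection{A maximal cell of small dimension}
Let $\XX$ be either the class of realizable types or the class of all types. Let $Z_\XX\subseteq\MT$ be the set of metric cores of its members, and let $P_\XX$ be $\Pi(\RG)$ or $\Pi(\GG)$ accordingly. Both are finite unions of closed cones, and we must show that they are equal. We treat the two classes together, but assume the result for realizable types when dealing with all types.

Suppose that $Z_\XX\ne P_\XX$. Among the members of $\XX$ that have a metric core outside $P_\XX$, choose one whose edge-length map has the largest rank $k$. Then $k<n$. Let $H$ be its graph and $L\subseteq\RR^{E(H)}$ the image of its edge-length map. Choose one of its metric cores $\Gamma=(H,y)\notin P_\XX$ such that $y$ avoids every subspace $\im A_\psi$ that does not contain $L$, for all $\psi\in\XX$ and all isomorphisms $H(\psi)\cong H$.

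A type \emph{over $\Gamma$} is a member of $\XX$ together with an isomorphism $H(\psi)\cong H$ under which $A_\psi\ell=y$ for some positive $\ell$. Such a type has $\im A_\psi\supseteq L$. Since $P_\XX$ is closed, the type and all its resolutions in $\XX$ have rank at most $k$. It follows that:
\begin{enumerate}
\item[($*$)] Every type over $\Gamma$ has $\im A_\psi=L$, and its resolutions in $\XX$ again lie over $\Gamma$; in particular they create no new edge of $H$. A small deformation of $\Gamma$ inside $Z_\XX$ has the form $(H,y')$ with $y'\in L$.
\end{enumerate}

\begin{lm}[forbidden points]\label{lm-forbidden}
In a type over $\Gamma$, no ramification leg retracts to $x\in\Gamma$ in any of these cases:
\begin{enumerate}
\item[(a)] $x$ is interior to an edge $h$ with $\ee_h\notin L$;
\item[(b)] $\XX$ is the realizable class and $\val x\ge4$;
\item[(c)] $\XX$ is the class of all types, $\val x\ge4$, and two core edges at $x$ have the same direction.
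\end{enumerate}
\end{lm}

\begin{proof}
Suppose otherwise. By Lemma~\ref{lm-normal} we may assume that the type is in normal form and $r(x)\ge1$.

(a) Let $e,e'$ be the core edges at $x$. As $r(x)=2m(x)-m(e)-m(e')$, we may assume $m(e)<m(x)$. Zip $e$ with another edge in its direction. This shortens $h$ and changes no other length. It preserves realizability by Lemma~\ref{lm-hooks}(b). This contradicts ($*$).

(b) Let $f$ realize $x$, and let $N\subset\PP^1$ be the set of points that correspond to core edges. Move the branch point of one ramification leg at $x$, keeping the points of all other directions fixed. This gives a curve of rational functions, with a map to $M_{0,N}$. Suppose that this map is constant, and choose coordinates that keep $N$ fixed. Then $\dot f/f'$ is a vector field on $\PP^1$ that vanishes on $N$ and has exactly one pole, a simple one at the moving ramification point. Such a field has three zeros, but $|N|\ge4$. So the map is not constant. As $M_{0,N}$ is affine, some limiting admissible cover has a node with at least two points of $N$ on each side. By (A1) it extends to a realizable resolution of the type, which contradicts ($*$).

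(c) Zipping the two edges creates a new edge of $H$, contrary to ($*$).
\end{proof}

Call a top type over $\Gamma$ \emph{good} if each of its non-realizable vertices has at least five core edges.

\begin{lm}\label{lm-good}
\begin{enumerate}
\item[(a)] There is a good type.
\item[(b)] There is a point $x\in\Gamma$ to which no ramification leg of a top type or wall over $\Gamma$ retracts.
\item[(c)] A wall over $\Gamma$ of a good type is tame, and its balanced family consists of good types.
\end{enumerate}
\end{lm}

\begin{proof}
For the realizable class, (a) and (c) follow from (A1) and ($*$). For (b) take a vertex of valency at least 4. If there is none, then $|E(H)|=3g-3>k$, so some $\ee_h$ is not in $L$ and we take $x$ inside $h$.

Now let $\XX$ be the class of all types, and take a type over $\Gamma$ in normal form. By Lemma~\ref{lm-hooks}(b), a non-realizable vertex has two directions that each contain two core edges. By Lemma~\ref{lm-forbidden}(c), no ramification leg retracts to it. Resolve to a top type, using (A1) at realizable vertices and Lemma~\ref{lm-hooks}(a) at the others. In the resolutions of the latter, all dangling edges have index 1 by Lemma~\ref{lm-dangling}. So the result is good by Lemma~\ref{lm-hooks}(c). This proves (a).

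This type is not realizable, as otherwise $\Gamma\in\Pi(\RG)$. So $H$ has a vertex $x$ of valency at least 5. In a top type or a wall there are at most four directions, so Lemma~\ref{lm-forbidden}(c) applies to every such vertex. This proves (b).

For (c), let $A$ be a vertex above $w_0$ whose resolution in the good type contains a non-realizable vertex. Then $A$ has at least five core edges, so no ramification leg retracts to it. Hence all its flags of index greater than 1 are core edges. By Lemma~\ref{lm-split}, Lemma~\ref{lm-hooks}(a) and ($*$), it is inert. In any resolution of $A$ only the central vertex can be non-realizable, and its edges of index greater than 1 lie in the core. Now use Lemma~\ref{lm-hooks}(c).
\end{proof}

\subsection{A one-parameter family}
Label the $b$ legs. The cross-ratios of $T$ then determine the lengths on each cone. For a type $\psi$ over $\Gamma$, the positive solutions of $A_\psi\ell=y$ form a polyhedron of dimension $|E(T)|-k$. Let $\Lambda$ be a generic tuple of $n-k-1$ linear combinations of the cross-ratios of $T$, and let $\lambda$ be a generic value that it takes on the polyhedron of some good type. The equations
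\[A_\psi\ell=y,\qquad\Lambda(\ell)=\lambda\]
cut out a segment, a ray or nothing in each top type, at most a point in each wall, and nothing in any other type.

Start with the segment or ray in that good type. At each endpoint, add the segments or rays of the balanced family, and repeat. By Lemma~\ref{lm-good}(c) this produces a finite connected graph $W$, possibly with unbounded edges, whose edges belong to good types.

At a vertex of $W$, the map $(A_{\varphi_0},\Lambda)$ is an isomorphism from the span of the wall onto $L\times\RR^{n-k-1}$. So the edge of $\psi$ leaves in the direction $v_\psi=\ee_\psi-u_\psi$, where $u_\psi$ is the vector in this span with the same image as $\ee_\psi$. By \eqref{eq-balance} we have $\sum c_\psi u_\psi=\mathbf 1$, and hence
\begin{equation}\label{eq-slopes}
\sum_\psi c_\psi\,\xi(v_\psi)=0
\end{equation}
for every cross-ratio $\xi$ and for $\Theta$.

This gives a \emph{minimum principle}. Let $\xi$ be continuous on $W$, affine on edges, and equal to a cross-ratio or to $\Theta$ near each vertex. If $\xi$ is bounded below, then it is constant. Indeed, its minimum over the closed edges on which it is non-constant would be attained at a vertex, and there \eqref{eq-slopes} provides an edge along which it decreases.

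\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
We derive a contradiction in three steps.

\emph{Step 1. The retraction $x_i\in\Gamma$ of the $i$-th ramification leg is constant on $W$.} Suppose not. The edges of $W$ along which $x_i$ moves are bounded. On their union choose a point where the distance from $x_i$ to the point $x$ of Lemma~\ref{lm-good}(b) is least. This distance is positive, so the point is a vertex of $W$. Some edge at this vertex moves $x_i$ in a tangent direction $\tau$. Let $\tau'$ be a tangent direction at $x_i$ in which the distance to $x$ decreases. By minimality $\tau'\ne\tau$.

In the universal cover of $\Gamma$ take a line, with ends $\alpha$ and $\beta$, that passes through a lift of $x_i$ along $\tau'$ and $\tau$. Let $\gamma$ be a third end, and $\eta$ the corresponding lift of the leg. As $\Gamma$ is fixed, $[\alpha\beta:\gamma\eta]$ is the position of the projection of $x_i$ to the line. By \eqref{eq-slopes} some edge of $W$ moves $x_i$ in the direction $\tau'$. This contradicts minimality.

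\emph{Step 2. If $x_i=x_j$, the paths from the core to the two legs have a common part of constant length.} This length is the cross-ratio of lifts of the two legs with two rays of the core that leave $x_i$ in different tangent directions. It is non-negative, so the minimum principle applies.

\emph{Step 3. $\Theta$ increases along every unbounded edge.} The direction of such an edge is a non-zero vector $v\ge0$. Let $v_t>0$. Since $A_\psi v=0$, no core edge lies above $t$. By Step 2, no edge above $t$ lies on the paths to two ramification legs. The core maps to one side of $t$. Let $j\ge2$ be the number of legs on the other side. The paths to the corresponding ramification legs cross the fibre of $t$ in $j$ distinct edges, and these have index 2 by Lemma~\ref{lm-dangling}. Therefore
\[\theta(t)\ge j-\frac{j(b-j)}{b-1}>0 .\]

Some cross-ratio of $T$ is non-constant on $W$, so by the minimum principle $W$ has an unbounded edge. By Step 3, the function $\Theta$ is non-constant and bounded below. This contradicts the minimum principle.
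\end{proof}

\section{Connectedness through codimension 1}\label{sec-conn}

Again let $\XX$ be the class of realizable types or of all types. A \emph{component} is an equivalence class of full-rank top types in $\XX$, for the relation generated by having a common wall. In Subsections~\ref{sub-handles} and~\ref{sub-slide} we assume $g>2d-2$.

\subsection{Handles}\label{sub-handles}
Let $\varphi'$ be a type of genus $g-1$ and degree $d$. Choose an edge or leg $t$ of its target, and edges or legs $e,e'$ above $t$, which are distinct or else equal and of index at least 2. Subdivide $t$ and its preimages. Attach a new leaf edge at the new vertex of the target, and $d$ edges of index 1 above it. Join one of those starting on $e$ and one of those starting on $e'$ in a fold. We say that the resulting type $\varphi$ is obtained by \emph{adding a handle} at $e,e'$. It is realizable if and only if $\varphi'$ is.

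Conversely, let a top type $\varphi$ have a fold on a non-separating edge $h$ of $H(\varphi)$, above the leaf edge $t_h$. Then $\varphi$ arises in this way from a top type $\varphi\setminus h$. There are natural linear surjections $\rho$ and $\pi$ on the edge lengths of the targets and of the cores, with
\[\pi A_\varphi=A_{\varphi\setminus h}\,\rho,\qquad\dim\ker\rho=2,\qquad\dim\ker\pi\le3 .\]
The kernel of $\rho$ is spanned by $\ee_{t_h}$ and by the vector that moves the point of attachment along $t$.

Let $\varphi$ have full rank. We call $h$ \emph{removable} if $\varphi\setminus h$ has full rank. If it is not removable, then $\pi A_\varphi$ has rank at most $n-3$. As $A_\varphi$ is injective, this forces
\begin{equation}\label{eq-vertical}
\operatorname{rk}\pi A_\varphi=n-3,\qquad\dim\ker\pi=3,\qquad\ker\pi\subseteq\im A_\varphi .
\end{equation}

\begin{lm}[moving a handle]\label{lm-handle}
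Let $\varphi'$ be a full-rank top type. Say that a handle is \emph{anchored at $e$} if $e$ is a core edge of $\varphi'$.
\begin{enumerate}
\item[(a)] Adding an anchored handle to $\varphi'$ gives a type of full rank.
\item[(b)] If adding some handle to $\varphi'$ gives a type $\varphi$ of full rank, then for every core edge of $\varphi'$ the component of $\varphi$ contains $\varphi'$ with a handle anchored at that edge.
\end{enumerate}
\end{lm}

\begin{proof}
(a) We have $\ker A_\varphi\subseteq\ker\rho$. The vector $\ee_{t_h}$ changes only the length of $h$. Moving the point of attachment moves an end of $h$ along the core of $\varphi'$, and so changes another length.

(b) By Lemma~\ref{lm-full}(a), the map $\varphi'$ is injective on each component of the complement of the core, legs included. So if $e\ne e'$ and neither is in the core, they lie in different components. Moving the point of attachment then changes only the length of $h$, and $\varphi$ is not of full rank. Thus we may assume that $e$ is a core edge, or that $e=e'$ is a ramification leg.

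In both cases let $A$ be a vertex of $e$; it lies in the core. Let $B$ be the vertex of $e'$ in the same fibre. If $A=B$, then $m(A)\ge2$. Moving the point of attachment to $\varphi'(A)$ gives a wall that depends only on $A$ and $B$. Let $f$ be any core edge at $A$. We can choose an edge $f'$ at $B$ in the same direction with $f'\ne f$ or $m(f)\ge2$. The handle at $f,f'$ has the same wall. Since the core is connected, repeating this step reaches every core edge.
\end{proof}

\subsection{Sliding}\label{sub-slide}

\begin{lm}[sliding]\label{lm-slide}
Let $\mathcal C$ be a component in which no type has a removable edge. Let $\varphi\in\mathcal C$ have a fold on a non-separating edge $h$, and put $H'=H(\varphi\setminus h)$. For every edge of $H'$ there is a type in $\mathcal C$ whose graph is $H'$ with the stick of a new lollipop attached inside that edge.
\end{lm}

\begin{proof}
A \emph{marked type} is a member $\psi$ of $\mathcal C$ with a fold on a non-separating oriented edge, again called $h$, and an isomorphism $H(\psi\setminus h)\cong H'$. It satisfies \eqref{eq-vertical}. A \emph{marked limit} is a limit of it in which neither $t_h$ nor an edge of $H'$ is contracted. Choose $y'=\pi A_\varphi\ell$, with $\ell$ positive, outside the images of all marked limits for which $\pi A_\psi$ has rank less than $n-3$. Put $\Gamma'=(H',y')$.

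Let $F$ be the space of ways to attach the two ends of $h$ to $\Gamma'$. It consists of $\Gamma'\times\Gamma'$ with a copy of $\Gamma'\times\RR_{\ge0}$ glued along the diagonal. A point $(x,s)$ of the latter stands for a loop $h$ on a stick of length $s$ attached at $x$. The shape of the resulting graph divides $F$ into cells of dimension at most 2. The complement of any finite set in $F$ is connected and dense.

For a marked type or limit $\psi$, let $Q_\psi$ be the set of positive $\ell$ with $\ell(t_h)=1$ and $\pi A_\psi\ell=y'$. By full rank it maps injectively and affinely into a cell of $F$, and we identify it with its image. By the choice of $y'$, a non-empty $Q_\psi$ has dimension $2-j$ if $j$ edges were contracted. The union $U$ of all $Q_\psi$ is closed, because no cycle collapses while $\Gamma'$ and $\ell(t_h)$ are fixed. We show that $U$ is a neighbourhood of each point $z\in Q_{\psi_0}$, where $\psi_0$ is a marked wall of a marked type $\psi_1$. Then $U$ is open away from a finite set, so $U=F$, and the lemma follows.

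Let $\psi\in\XX$ be a full-rank top type resolving $\psi_0$. It lies in $\mathcal C$, so $\pi A_\psi$ has rank $n-3$, as does $\pi A_{\psi_0}$. Hence $H(\psi\setminus h)=H'$ and both maps have the same image $L'$. So $\psi$ is marked, $\im A_\psi=\pi^{-1}(L')$, and $Q_\psi$ covers one of the half-discs of $F$ that meet along the segment $Q_{\psi_0}$ at $z$.

\emph{The wall is tame.} This is clear for the realizable class. Otherwise, let the resolution in $\psi_1$ of a vertex $A$ above $w_0$ contain a non-realizable vertex. That vertex has at least five core edges, by Lemmas~\ref{lm-hooks}(c) and~\ref{lm-full}(a). Since $\dim\ker\pi=3$, removing $h$ affects only trivalent vertices. So the set $N$ of edges at $A$ that lie on $\Gamma'$ has at least five elements. As $z$ is not a 0-cell, there is at most one further core edge at $A$. If $A$ were not inert, Lemma~\ref{lm-split} would give a resolution $\psi$ that splits, and so has full rank, with $H(\psi\setminus h)\ne H'$. We have just excluded this.

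Now consider the balanced family. There are two cases.

\emph{Case 1: $z$ lies in an open $2$-cell.} Then $H(\psi_0)$ has as many edges as the graph of any marked type, so no member of the family splits. By Proposition~\ref{prop-balance},
\[\sum c_\psi A_\psi\ee_\psi\in\im A_{\psi_0}.\]
The space $\im A_{\psi_0}$ is a hyperplane in $\pi^{-1}(L')$. All the vectors $A_\psi\ee_\psi$ lie in $\pi^{-1}(L')$, and they lie off the hyperplane exactly when $\psi$ has full rank. So some full-rank $\psi$ lies on the side opposite to $\psi_1$, and covers the other half-disc.

\emph{Case 2: $z$ lies in an open $1$-cell.} Then an end of $h$, or its stick, is attached at a vertex of $H'$, or else $h$ is a loop at an interior point of an edge. In each case $H(\psi_0)$ has a vertex with half-edges $f,e_1,\dots,e_\nu$, where $\nu\ge3$, and the half-discs at $z$ correspond to splitting off one of the pairs $\{f,e_i\}$. Let $\psi_1$ split off $\{f,e_i\}$, and let $j\ne i$. Choose a third index $l$, and rays in the universal cover of the core that start along $f,e_l,e_i,e_j$. Let $\xi=[fe_l:e_ie_j]$ be their cross-ratio. Then $\xi(\ee_\psi)$ is positive if $\psi$ splits off $\{f,e_i\}$, negative if it splits off $\{f,e_j\}$, and zero for every other member of the family. Also $\xi(\mathbf 1)=0$. By \eqref{eq-balance}, some member splits off $\{f,e_j\}$ and covers that half-disc.
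\end{proof}

\begin{prop}\label{prop-removable}
If $g>2d-2$, then every component contains a type with a removable edge.
\end{prop}

\begin{proof}
We first locate folds. Let $Y$ be a bridgeless connected subgraph of the core of a full-rank top type $\varphi$. Assume that $Y$ has positive genus and is attached to the rest of the core in at most one point. The tree $\varphi(Y)$ has a leaf other than the image of that point. By Lemma~\ref{lm-full}(b), a vertex of $Y$ above this leaf is a fold. Such a subgraph $Y$ always exists, and there is one on either side of any bridge: take an end of the tree of 2-edge-connected components.

Suppose that a component $\mathcal C$ has no removable edge. We claim that for $1\le k\le g-1$ some type in $\mathcal C$ has a bridge with $k$ lollipops and genus $k$ on one side. For $k=1$, apply Lemma~\ref{lm-slide} to a fold found as above. Given such a bridge with $k\le g-2$, take a fold on a non-separating edge $h$ on its other side. That side still has positive genus after $h$ is removed, so the bridge is part of a bridge of $H'$. Lemma~\ref{lm-slide} attaches a new lollipop to it. This proves the claim.

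For $k=g-1$ the other side has genus 1, so it is a lollipop too. By Lemma~\ref{lm-full}(e) we get $3g\le b=2g+2d-2$, contrary to $g>2d-2$.
\end{proof}

\subsection{Proof of connectedness}

\begin{lm}\label{lm-small}
If $d\le3$ or $g<2d$, then every full-rank top type is realizable.
\end{lm}

\begin{proof}
By Lemmas~\ref{lm-hooks}(c) and~\ref{lm-full}(a), a non-realizable vertex has degree at least 4, and valency at least 5 in $H(\varphi)$. So $d\ge4$ and $2g+2d-5\le|E(H(\varphi))|\le3g-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Fix $d$. We show by induction on $g$ that there is exactly one component, and that it contains a type with an edge of index $d$.

For $g=2d-2$ the two classes have the same full-rank top types, by Lemma~\ref{lm-small}. They form one component by \cite[Theorem~1]{Var}. The morphism on the caterpillar of loops with slopes $2,3,\dots,d,\dots,3,2$ has an edge of index $d$ \cite[Section~3.3]{Var}.

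Let $g>2d-2$. Fix a full-rank top type $\varphi^*\in\XX$ of genus $g-1$ with an edge $e^*$ of index $d$. This is a core edge and is alone in its fibre, so exactly one handle is anchored at $e^*$. Adding it gives a full-rank type $\varphi^{**}$, which again has an edge of index $d$.

Let $\mathcal C$ be any component. By Proposition~\ref{prop-removable} it contains some full-rank $\varphi_1'$ of genus $g-1$ with a handle added. Suppose that $\varphi_1'$ shares a wall with a full-rank top type $\varphi_2'\in\XX$. By Lemma~\ref{lm-handle}(b) we can anchor the handle at a core edge that is not contracted in this wall. The same handle can then be added to the wall and to $\varphi_2'$, where it is still anchored. So $\mathcal C$ contains $\varphi_2'$ with a handle added. By the induction hypothesis, finitely many such steps lead to $\varphi^*$. One more use of Lemma~\ref{lm-handle}(b) gives $\varphi^{**}\in\mathcal C$.
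\end{proof}

\section{Constructions: graphs that do not lift}\label{sec-cons}

Let $d\ge4$ and $g\ge2d$. A \emph{banana} is a pair of parallel edges.

\begin{cons}\label{cons}
Let $P_k$ be a path of $k$ edges that starts at a root and ends in a loop, with the stick of a lollipop attached at each interior vertex. It has $k$ loops. Take vertices $A,B_1,B_2$, and join $A$ to each $B_i$ by a \emph{main banana}. Attach a copy of $P_2$ by its root at $A$, another at $B_1$, and a copy of $P_{2d-6}$ at $B_2$. Into one stick insert $g-2d$ disjoint \emph{small bananas}.

The resulting graph $H$ has genus $g$ and $2d-2$ lollipops. It is trivalent except that $\val A=5$. Let $\Omega$ be the set of lengths for which the two edges of each small banana are equally long, and the lengths $y_1,y_2$ in each main banana satisfy
\begin{equation}\label{eq-ratio}
1<y_1/y_2<1+1/d .
\end{equation}
Then $\dim\Omega=(3g-5)-(g-2d)=n$.
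\end{cons}

\begin{lm}\label{lm-exists}
Every graph in $\Omega$ has tree gonality at most $d$.
\end{lm}

\begin{proof}
Map $H$ to a tree by folding each loop in half and identifying the two edges of each banana. Give index 1 to the loops and the small bananas, and index 2 to the remaining parts of the sticks. Give the edges of each path the indices $3,2,\dots,3,2$, starting from the root. Divide the image of a main banana into an edge $t_0$ next to $\varphi(A)$ and an edge $t_1$. Its first edge gets index 2 above $t_0$ and index 1 above $t_1$. Its second edge gets index 2. Let the degree be 4 at $A$, be 3 at the $B_i$ and at the interior vertices of the paths, and be 2 at all other vertices. Take the completion.

Then $r\ge0$ everywhere. Its values sum to 3 on each lollipop and to 2 on each banana, and it vanishes elsewhere. The total is
\begin{equation}\label{eq-budget}
3(2d-2)+2\cdot2+2(g-2d)=b,
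\end{equation}
so the degree is $d$. On a main banana $y_1=\ell(t_0)/2+\ell(t_1)$ and $y_2=(\ell(t_0)+\ell(t_1))/2$, which gives all pairs with $1<y_1/y_2<2$. Each loop, bridge and small banana has a target edge of its own.
\end{proof}

\begin{prop}\label{prop-nolift}
No graph in $\Omega$ is a metric core of a realizable full-rank top type.
\end{prop}

\begin{proof}
Let $\psi$ be a full-rank top type with such a metric core. We use Lemma~\ref{lm-full} throughout. Suppose that exactly one edge of a banana contains a fold. That edge has index 1, so it is longer than the distance in $T$ between the images of its ends. The other edge is at most as long as this distance. If a banana has no fold, both edges map onto the same path, and so they have the same direction at both ends.

\emph{Counting ramification.} On a lollipop the values of $r$ sum to at least 3. A small banana has two folds or none. So the sum over it, ends included, is at least 2. On a main banana, including $B_i$ but not $A$, the sum is also at least 2. Indeed, if there is no fold then $r(B_i)\ge1$. Moreover the indices cannot both be constant, because no fraction with denominator at most $d$ satisfies \eqref{eq-ratio}.

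By \eqref{eq-budget} all these bounds are equalities, and $r=0$ everywhere else. In particular $r(A)=0$, and every bridge has constant index. A small banana has equal constant indices, and the bridges on both sides have twice this index. So all bridges in the sticks have index 2. At an interior vertex of a path the three indices have odd sum. Each path has an odd number of interior vertices, so its first edge has odd index. For the copy of $P_2$ at $A$, call this index $c$. At its interior vertex, of degree $m$, we have $c+4=2m+1$ and $c\le m$. So $c\le3$.

\emph{The edges of a main banana reach $A$ in the same direction and with the same index.} Suppose first that the banana has a fold. The fold then lies on the longer edge, and the other edge has a constant index $k$. So $y_1>ky_2$, which gives $k=1$. As $r(B_i)=0$, the two edges leave $B_i$ in different directions. The image of the folded edge therefore returns through $\psi(B_i)$ and then follows the image of the other edge.

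Suppose now that there is no fold, so that the directions agree. Let the indices be $k_1,k_2$ at $B_i$ and $k_1',k_2'$ at $A$. Exactly one index changes, by 1, and $k_1+k_2$ is the odd index of the bridge at $B_i$. The ratio $y_1/y_2$ lies strictly between $k_2/k_1$ and $k_2'/k_1'$. By \eqref{eq-ratio}, one of these fractions is at most 1 and the other exceeds 1. So the consecutive integers $k_2-k_1$ and $k_2'-k_1'$ are 0 and 1 in some order. The first is odd, so $k_1'=k_2'$.

\emph{The vertex $A$.} Let the main bananas arrive with indices $(k,k)$ and $(l,l)$. Then $r(A)=0$ reads $2m(A)=2k+2l+c-3$. Also $m(A)\ge2k$ and $m(A)\ge2l$. Hence $c=3$, $k=l$ and $m(A)=2k$, and the profiles are
\[(k,k),\qquad(k,k),\qquad(3,1^{2k-3}).\]
A rational function with the first two profiles over $0$ and $\infty$ is the $k$-th power of a function of degree 2. It has no point of ramification index 3 over any other value. So $A$ is not realizable.
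\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threshold}]
Lemma~\ref{lm-small} shows that (iii) implies (i), and Theorem~\ref{thm-main}(a) shows that (i) implies (ii). Suppose that (iii) fails. By Proposition~\ref{prop-nolift}, the set $\Omega$ meets $\Pi(\RG)$ only in the images of finitely many cones of dimension less than $n$. By Theorem~\ref{thm-main}(a) and Lemma~\ref{lm-exists}, all other points of $\Omega$ violate (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-eight}]
Let $\Gamma$ have genus $g\le7$ and tree gonality $d$. Mumford curves with skeleton $\Gamma$ exist, and by tropicalization they have gonality at least $d$. If $d\le g/2+1$, then (iii) holds, and one of them has gonality $d$. Otherwise $d\ge\lceil g/2\rceil+1$, which bounds the gonality of every curve of genus $g$. For $g\ge8$, condition (iii) fails with $d=4$.
\end{proof}

\section{Multiplicity of morphisms}\label{sec-mult}

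Let $g=2d-2$, so that $n=3g-3$, and let $\varphi$ be a full-rank top type. Then $H(\varphi)$ is trivalent. Let $l(T)$ be the number of leaves of $T$, and $d_h$ the least common denominator of the row of $h$ in $A_\varphi$. The multiplicity of \cite[Section~4.2]{Var} is
\[\mult\varphi=\frac{\prod_hd_h}{2^{l(T)}}\,|\det A_\varphi| .\]
Let $\operatorname{Hur}(A)$ be the number of covers of $\PP^1$ that realize $A$ over three fixed points, with all preimages of these points labelled by the flags. Let $\operatorname{Aut}_0\varphi$ be the group of automorphisms of $\varphi$, legs included, that fix the core pointwise.

\begin{lm}[local factors]\label{lm-factors}
We have
\[\frac{\prod_{A\in V(G)}\operatorname{Hur}(A)\prod_{e\in E(G)}m(e)}{|\operatorname{Aut}_0\varphi|}=\frac{\prod_hd_h}{2^{l(T)}} .\]
\end{lm}

\begin{proof}
Dangling vertices and edges contribute 1. At a core vertex $A$, call the core edges and ramification legs \emph{essential}. Let $u(A)$ be the number of permutations of the other flags that preserve directions. The core maps onto $T$, so an element of $\operatorname{Aut}_0\varphi$ can only exchange the two legs at a leaf and permute inessential flags. Since $\varphi$ is the completion of its core, all these choices are possible and independent. So $|\operatorname{Aut}_0\varphi|=2^{l(T)}\prod_Au(A)$.

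A core vertex has two, three or four essential flags. In each case there is exactly one cover with only these flags labelled.
\begin{itemize}
\item With two, it is $z^{m(A)}$, which has $m(A)$ automorphisms.
\item With three, it exists by Lemma~\ref{lm-hooks}(b). The three indices sum to $2m(A)+1$, and two rational functions of degree $m(A)$ that agree to these orders at three points are equal.
\item With four, it is $z^2$ at a fold, or a multiple of $z^p(z-1)^q$ at a trivalent vertex with $r=1$.
\end{itemize}
In the last two cases there are no automorphisms. So $\operatorname{Hur}(A)=u(A)/m(A)$ at interior vertices of edges of $H(\varphi)$ with $r(A)=0$, and $\operatorname{Hur}(A)=u(A)$ at all other core vertices.

After cancellation, Lemma~\ref{lm-full}(c) shows that an edge $h$ contributes $1$ if it has a fold, $k(k+1)$ if its index changes from $k$ to $k+1$, and otherwise its constant index $k$. By the same lemma this number is $d_h$.
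\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mult}]
For $g=2$ there is one pencil and one morphism, of multiplicity 1; see \cite[Section~3.1]{Var}. Let $g\ge4$. Let $\Gamma$ have pairwise distinct edge lengths, and suppose that it is not a metric core of any type whose edge-length map has rank less than $3g-3$. These conditions define a dense open set.

Apply (A2) to the map defined by a pencil on $X$. Its type has rank $3g-3$, so it is a full-rank top type. There are no zero columns, so all lengths are finite and the target is smooth. This proves the first assertion.

Fix a point $\Phi=(\varphi,\ell)$ of $\Pi^{-1}(\Gamma)$ and an identification of its core with $\Gamma$. The isometries of $\Gamma$ only reverse loops, and by Lemma~\ref{lm-full}(c) they extend to automorphisms of $\Phi$. So a pencil that tropicalizes to $\Phi$ has exactly $|\operatorname{Aut}_0\varphi|$ \emph{framings}, that is, isomorphisms from its tropicalization to $\Phi$ that are the identity on $\Gamma$. We count framed pencils.

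There are $\prod_A\operatorname{Hur}(A)$ possibilities for the special fibre, an admissible cover labelled by $\varphi$. It has no automorphisms. A totally degenerate trivalent stable curve is rigid, so the framing identifies its stabilized source with the stable reduction of $X$. The curve $X$ is then given by values $q_h\in\mathcal O_K$ of the smoothing parameters, whose valuations are the edge lengths of $\Gamma$. By (A3), the framed pencils with this special fibre are the local $\mathcal O_K$-points of
\[D=\CC[[x_e,s_t]]\big/\big(x_e^{m(e)}-s_{\varphi(e)}\big)\]
that satisfy $u_h\prod_{e\in h}x_e=q_h$ for all $h$, where the $u_h$ are fixed units of $D$.

Since $A_\varphi=(a_{ht})$ is invertible, there are $\sigma_t$ in the maximal ideal of $D$ with $\sum_ta_{ht}\sigma_t=\log(u_h/u_h(0))$. The substitution
\[x_e\mapsto x_e\exp\big(\sigma_{\varphi(e)}/m(e)\big),\qquad s_t\mapsto s_t\exp\sigma_t\]
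preserves the relations and is the identity on the cotangent space, so it is an automorphism of $D$. In the new coordinates the equations are monomial:
\[x_e^{m(e)}=s_{\varphi(e)},\qquad u_h(0)\prod_{e\in h}x_e=q_h .\]
The number of solutions with coordinates in $K^\times$ is the absolute value of the determinant of the exponent matrix. Eliminating the $x_e$ shows that this is $\prod_em(e)\cdot|\det A_\varphi|$. In every solution $s_t$ has valuation $\ell(t)>0$, so every solution is a local $\mathcal O_K$-point of $D$.

The number of pencils that tropicalize to $\Phi$ is therefore
\[\frac{\prod_A\operatorname{Hur}(A)\prod_em(e)}{|\operatorname{Aut}_0\varphi|}\,|\det A_\varphi|,\]
which equals $\mult\varphi$ by Lemma~\ref{lm-factors}.
\end{proof}

\end{document}
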